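\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fil}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\odd}{\langle 1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Invariance of the quantum filtration]{A short proof of the invariance of the quantum filtration on Khovanov-Rozansky cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wu proved that the Khovanov-Rozansky cohomology $H_p$ with an arbitrary monic potential $p(x)$ is a link invariant as a graded and filtered vector space. We give a short proof directly from the definition. Each crossing is reduced to a map between two factorizations of rank one, and the Reidemeister moves then follow by division of polynomials with remainder. The proof needs no prior MOY decompositions, no computation of morphism spaces, and no result about the undeformed theory. It also gives the invariance of the equivariant theory and of the spectral sequence from the $\mathfrak{sl}(n)$-cohomology to $H_p$.
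\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Fix $n\geq2$. The construction of Khovanov and Rozansky \cite{KR1} takes a potential $p(x)$ of degree $n+1$ and an oriented link diagram $D$, and returns a vector space $H_p(D)$ with a cohomological grading. For $p(x)=x^{n+1}$ this is the $\mathfrak{sl}(n)$-cohomology $H_n(D)$, which has a second, quantum, grading. For other potentials, such as those of Lee \cite{Lee} and Gornik \cite{Gornik}, only a quantum filtration $\fil$ survives. Rasmussen \cite{Ras} proved invariance under the braid-like Reidemeister moves without the filtration. The full result is due to Wu, and the purpose of this paper is to prove it more simply.

\begin{theorem}[{\cite[Theorem 1.1]{Wu}}]\label{fil-inv}
Let $p(x)=x^{n+1}+\sum_{i=0}^n c_ix^i\in\C[x]$. Then $H_p(D)$ is finite dimensional. If $D$ and $D'$ are related by Reidemeister moves, then there is an isomorphism $H_p(D)\cong H_p(D')$ that preserves the cohomological grading and maps $\fil^kH_p(D)$ onto $\fil^kH_p(D')$ for every $k$.
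\end{theorem}

We deduce this from a graded statement. Let $\kk$ be $\C$, or a polynomial ring over $\C$ in finitely many variables of positive degree. Put $\deg x=2$, and let $P(x)\in\kk[x]$ be homogeneous with leading term $x^{n+1}$. The same construction gives a chain complex $K_P(D)$ of $\zed\oplus\zed_2$-graded $\kk$-modules. Write $\langle m\rangle$ for the shift of the $\zed_2$-grading, and $c(D)$ for the number of crossings of $D$.

\begin{theorem}[compare \cite{KR1,Krasner}]\label{graded-inv}
The homotopy type of $K_P(D)\langle c(D)\rangle$ is unchanged by Reidemeister moves.
\end{theorem}

Wu's second theorem follows with little extra work.

\begin{theorem}[{\cite[Theorem 1.2]{Wu}}]\label{spec}
The quantum filtration gives a spectral sequence $\{E_k\}$ with $E_1\cong H_n(D)$ that converges to $H_p(D)$. Its bigraded pages $E_k$, $k\geq1$, are link invariants.
\end{theorem}

The proof in \cite{Wu} follows the plan of \cite{KR1}. It first establishes four direct sum decompositions of graph cohomologies, the MOY decompositions, partly by dimension counts taken from \cite{KR1}. It then identifies the differentials between the summands by computing spaces of morphisms. Theorem \ref{fil-inv} is also a consequence of Krasner's equivariant theorem \cite{Krasner}, as noted in \cite{Wu2}, but Krasner's proof has the same plan and quotes calculations from \cite{KR1}. Proofs by foams \cite{MSV,ETW} need a calculus of foams, and a comparison with matrix factorizations if they are to apply to $H_p$. Webster \cite{Webster} observed that, for the moves II$_a$ and III, one can replace matrix factorizations by Soergel bimodules and use Rouquier's braid relations \cite{Rouquier}; see also \cite{Kh,Becker}. This does not cover the moves I and II$_b$, whose diagrams contain an oriented cycle.

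Here all four moves are treated by one device. A factorization $(a,b)$ of rank one can be replaced by the quotient by either of its entries. For II$_a$ and III we divide by the second entries, which is Webster's reduction. For I and II$_b$ we divide by the first entries. Up to scalars, these are monic polynomials of degrees $n$ and $n-1$ in a variable on the cycle, and the resulting complex splits in an obvious basis.

The tools are not new. Exclusion of a factor comes from \cite{KR1,KR3} (see also \cite{Yonezawa}), the rank one form of a crossing from \cite{KR2,Ras}, the use of non-free factorizations from \cite{Ras,Webster}, and Gaussian elimination from \cite{BN}. The cancellations for I and II$_a$, and the symmetric complex reached for III, are the familiar ones from \cite{KR1,Rouquier}. Our main contribution is the argument for II$_b$ in Subsection \ref{move2b}. We also take a short route to the symmetric complex, and obtain the parity theorem for graphs by unknotting. Apart from the definition of $H_p$ and standard algebra, the proofs quote only a list of moves that generate all oriented Reidemeister moves.

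Section \ref{def} gives the definitions and two lemmas for simplifying complexes. Section \ref{reductions} applies them to a crossing. The three theorems are proved in Section \ref{invariance}.

\section{The Khovanov-Rozansky Cohomology}\label{def}

\subsection{Factorizations}
Let $R$ be a commutative graded $\kk$-algebra. A \emph{factorization} over $R$ with potential $w\in R$ is a graded $R$-module $M=M^0\oplus M^1$, not necessarily free, with an $R$-linear map $d_{mf}$ of degree $n+1$ that exchanges $M^0$ and $M^1$ and satisfies $d_{mf}^2=w$. For example, a module killed by $w$ is a factorization with $M^1=0$. Morphisms are $R$-linear, preserve both gradings and commute with $d_{mf}$. We do not identify homotopic morphisms. The shift $\{m\}$ raises degrees by $m$, and $\odd$ exchanges $M^0$ with $M^1$ and negates $d_{mf}$. Tensor products are formed with the signed Leibniz rule, and their potentials add.

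For homogeneous $a,b\in R$ with $\deg a+\deg b=2n+2$, let $(a,b)=(a,b)_R$ be the factorization $R\oplus R\theta$ with
\[
d_{mf}(1)=a\theta,\qquad d_{mf}(\theta)=b,\qquad \deg\theta=n+1-\deg a.
\]
We write $\diag(f,g)$ for a morphism $1\mapsto f$, $\theta\mapsto g\theta$ between two of these. Note that
\begin{equation}\label{flip}
(a,b)\cong(b,a)\odd\{n+1-\deg a\}.
\end{equation}
On any $(a,b)\otimes M$, the multiplications by $a$ and $b$ are null-homotopic, with homotopies $\partial/\partial\theta$ and $\theta$. We call a factorization \emph{null} if its identity map is null-homotopic. Thus $(a,1)\otimes M$ and $(1,b)\otimes M$ are null.

A \emph{complex} is a bounded chain complex of factorizations with a common potential. Its differential is called $d_\chi$, and the word \emph{contractible} always refers to $d_\chi$. An underlined term is in cohomological degree $0$. If the terms of a displayed complex are themselves complexes, the total complex is meant.

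\subsection{The complex of a diagram}
Let $T$ be an oriented tangle diagram. Mark its endpoints, and enough other points that every edge and every circle has a mark. Each mark is a variable of degree $2$, and we work over the polynomial ring over $\kk$ in all the marks. Put
\[
\pi(x,y)=\frac{P(x)-P(y)}{x-y},\qquad \pi_{ik}=\pi(x_i,x_k).
\]
An arc without crossings from a mark $y$ to the next mark $x$ is assigned $(\pi(x,y),x-y)$.

Draw a crossing pointing upward. Let $x_i,x_j$ be the nearest marks on its left and right exits, and $x_k,x_l$ those on its left and right entrances. The strands thus run from $x_k$ to $x_j$ and from $x_l$ to $x_i$. Write $P(x)+P(y)=G(x+y,xy)$, and define the polynomials
\begin{gather*}
\lambda=x_i+x_j-x_k-x_l,\qquad
u=\frac{G(x_i+x_j,x_ix_j)-G(x_k+x_l,x_ix_j)}{\lambda},\\
v=\frac{G(x_k+x_l,x_ix_j)-G(x_k+x_l,x_kx_l)}{x_ix_j-x_kx_l},\qquad
r=\frac{u+x_kv-\pi_{jl}}{x_i-x_k}.
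\end{gather*}
(If two marks coincide, compute with independent variables and then substitute.) The oriented smoothing and the wide edge are assigned
\[
M_0=(\pi_{ik},x_i-x_k)\otimes(\pi_{jl},x_j-x_l),\qquad
M_1=(u,\lambda)\otimes(v,x_ix_j-x_kx_l).
\]
Both have potential $P(x_i)+P(x_j)-P(x_k)-P(x_l)$. In the even basis $1,\theta_2\theta_1$ and the odd basis $\theta_1,\theta_2$, the morphisms $\chi_0$ and $\chi_1$ of \cite{KR1,Wu} are given by the following pairs of matrices:
\[
\chi_0:\ \begin{pmatrix}x_k-x_j&0\\ r&1\end{pmatrix},\ \begin{pmatrix}x_k&-x_j\\-1&1\end{pmatrix};
\qquad
\chi_1:\ \begin{pmatrix}1&0\\-r&x_k-x_j\end{pmatrix},\ \begin{pmatrix}1&x_j\\1&x_k\end{pmatrix}.
\]
Positive and negative crossings are assigned the complexes
\[
C_+=\bigl[M_1\xrightarrow{\chi_1}\underline{M_0}\bigr]\{n-1\},\qquad
C_-=\bigl[\underline{M_0}\xrightarrow{\chi_0}M_1\{-2\}\bigr]\{1-n\}.
\]
Let $C(T)=C_P(T)$ be the tensor product over all arcs and crossings. Its potential is the sum of $P$ over the exits of $T$ minus the sum over the entrances. For a link diagram $D$ the potential is $0$, and we set
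\[
K_P(D)=\bigl(H(C_P(D),d_{mf}),\,d_\chi\bigr).
\]

The same formulas and the same shifts, with $p\in\C[x]$ in place of $P$, define $C_p(D)$ and $K_p(D)$. The module $C_p(D)$ is still graded, although its differentials need not be homogeneous. Let $\fil^kC_p(D)$ be the sum of its homogeneous parts of degree at most $k$. By definition, $H_p(D)$ is the cohomology of $K_p(D)$. Each time cohomology is taken, $\fil^k$ consists of the classes that have a representative in $\fil^k$.

\subsection{Equivalence of complexes}
Let $E$ be the polynomial ring over $\kk$ in the endpoints of a tangle diagram $T$, and let $w\in E$ be the potential. We regard $C(T)$ as a complex over $E$.

\begin{definition}
For complexes $X,X'$ over $E$ with potential $w$, write $X\sim X'$ if the following holds. For every complex $N$ of free factorizations over $E$ with potential $-w$, the chain complexes $H(X\otimes_EN,d_{mf})$ and $H(X'\otimes_EN,d_{mf})$ of $\zed\oplus\zed_2$-graded $\kk$-modules are homotopy equivalent.
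\end{definition}

Suppose that a link diagram $D'$ is obtained from $D$ by replacing $T$ with $T'$. Taking $N$ to be the complex of the rest of the diagram, we see that $C(T)\sim C(T')$ implies $K_P(D)\simeq K_P(D')$.

\begin{lemma}\label{discard}
Let $0\to X'\to X\to X''\to0$ be an exact sequence of complexes over $E$. Suppose that either
\begin{enumerate}
\item all terms of $X'$ (respectively $X''$) are null, or
\item the sequence splits in each cohomological degree, and $X'$ (respectively $X''$) is contractible.
\end{enumerate}
Then $X\sim X''$ (respectively $X\sim X'$).
\end{lemma}

\begin{proof}
Tensoring with $N$ preserves exact sequences and null factorizations. So in case (1) the long exact sequence for $d_{mf}$ gives an isomorphism of chain complexes. In case (2), the map $X\to X''$ (respectively $X'\to X$) is a homotopy equivalence, and $H(-\otimes N,d_{mf})$ preserves homotopy equivalences.
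\end{proof}

In particular, suppose that a component $A\to A'$ of $d_\chi$ between direct summands of two consecutive terms is an isomorphism. Then (2) applies to $X'=A\oplus d_\chi A$. We say that the quotient $X''$ is obtained by \emph{cancelling} $A\to A'$. This is Gaussian elimination.

\begin{lemma}\label{exclusion}
Let $M$ be a factorization over $R$, and write $(a,b)\otimes M=M\oplus\theta M$.
\begin{enumerate}
\item If $b$ is injective on $M$, then $m+\theta m'\mapsto m$ is a morphism onto $M/bM$ with null kernel.
\item If $a$ is injective on $M$, then $m+\theta m'\mapsto m'$ is a morphism onto $(M/aM)\odd\{n+1-\deg a\}$ with null kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the kernel $bM\oplus\theta M$ is a subfactorization, and $\diag(b,1)\otimes\id$ identifies it with a shift of $(ab,1)\otimes M$. Part (2) follows by \eqref{flip}.
\end{proof}

Applying (1) to a factor $(\pi(x,y),x-y)$ merges two adjacent marks. Hence $K_P(D)$ is independent of the marking up to isomorphism. From now on, the tangles in a Reidemeister move carry as few marks as possible.

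\section{Reductions of a Crossing}\label{reductions}

\subsection{A single crossing}
Modulo $\lambda$, define
\[
t=x_j-x_l=x_k-x_i,\qquad \alpha=x_k-x_j=x_i-x_l.
\]
Then $x_ix_j-x_kx_l=\alpha t$. The equality of the potentials of $M_0$ and $M_1$ reads $(\pi_{jl}-\pi_{ik})t=v\alpha t$. So in the domain $\kk[x_i,x_j,x_k,x_l]/(\lambda)=\kk[x_i,x_k][x_j]$ we have
\[
\alpha v=\pi_{jl}-\pi_{ik}=\pi(x_j,x_j-t)-\pi(x_i,x_k).
\]
As a polynomial in $x_j$, the right side has leading term $(n+1)x_j^n$. Therefore
\begin{equation}\label{leading}
v=-(n+1)x_j^{n-1}+(\text{lower powers of }x_j)\qquad\text{in }\kk[x_i,x_k][x_j].
\end{equation}

\begin{proposition}\label{crossing}
Let $M$ be a complex over the ring of marks such that $C_\pm\otimes M$ has potential $w$. Suppose that $\lambda$ is injective on $M$, and put $\bar M=M/\lambda M$.
\begin{enumerate}
\item We have $M_0\otimes M\sim(\alpha v,t)\otimes\bar M$ and $C_\pm\otimes M\sim X_\pm\otimes\bar M$, where
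\begin{align*}
X_+&=\bigl[(v,\alpha t)\xrightarrow{\diag(1,\alpha)}\underline{(\alpha v,t)}\bigr]\{n-1\},\\
X_-&=\bigl[\underline{(\alpha v,t)}\xrightarrow{\diag(\alpha,1)}(v,\alpha t)\{-2\}\bigr]\{1-n\}.
\end{align*}
\item If $\alpha t$ is injective on $\bar M$, then
\begin{align*}
C_+\otimes M&\sim\bigl[\bar M/\alpha t\xrightarrow{1}\underline{\bar M/t}\bigr]\{n-1\},\\
C_-\otimes M&\sim\bigl[\underline{\bar M/t}\xrightarrow{\alpha}(\bar M/\alpha t)\{-2\}\bigr]\{1-n\}.
\end{align*}
\item If $\alpha v$ is injective on $\bar M$, then
\begin{align*}
C_+\otimes M&\sim\bigl[(\bar M/v)\{2\}\xrightarrow{\alpha}\underline{\bar M/\alpha v}\bigr]\odd,\\
C_-\otimes M&\sim\bigl[\underline{\bar M/\alpha v}\xrightarrow{1}\bar M/v\bigr]\odd\{2-2n\}.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
Changing the coordinates on the odd part of $M_0$ from $(f,g)$ to $(f,g-f)$ gives
\[
M_0\cong(\pi_{ik},\lambda)\otimes(\pi_{jl}-\pi_{ik},x_j-x_l).
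\]
Apply Lemma \ref{exclusion}(1) to the first factors of $M_0$ and $M_1$. It gives surjections with null kernels
\[
M_0\otimes M\to(\alpha v,t)\otimes\bar M,\qquad M_1\otimes M\to(v,\alpha t)\otimes\bar M.
\]
In the original coordinates they send $(f,g)$ to $f$ on the even parts of $M_0$ and $M_1$, to $g-f$ on the odd part of $M_0$, and to $g$ on the odd part of $M_1$. The matrices of $\chi_0$ and $\chi_1$ now show that these morphisms descend to $\diag(\alpha,1)$ and $\diag(1,\alpha)$. So (1) follows from Lemma \ref{discard}(1). To get (2) and (3), apply the two parts of Lemma \ref{exclusion} to the terms of $X_\pm\otimes\bar M$.
\end{proof}

\begin{remark}\label{left-right}
Exchanging the labels ``left'' and ``right'' fixes $\lambda$ and $v$, and negates $\alpha$ and $t$. A sign change of one basis vector of $(\alpha v,t)$ shows that the isomorphism class of $X_\pm$ is unchanged. So Proposition \ref{crossing} may be used with either labeling.
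\end{remark}

\subsection{Braids}
Let $T$ be a braid diagram in which every strand meets a crossing. Number its $m$ crossings from bottom to top. For $\epsilon\in\{0,1\}^m$, let $A_\epsilon$ be the ring of marks modulo the relations
\begin{align*}
x_i=x_k,\quad x_j=x_l&\qquad\text{at each crossing labeled }0,\\
x_i+x_j=x_k+x_l,\quad x_ix_j=x_kx_l&\qquad\text{at each crossing labeled }1.
\end{align*}
These say that $\lambda=t=0$ and $\lambda=\alpha t=0$, respectively. Let $A(T)$ be the total complex of the cube of $E$-modules $A_\epsilon$, with the maps and shifts of Proposition \ref{crossing}(2). It is Rouquier's complex of $T$.

\begin{corollary}\label{braids}
$C(T)\sim A(T)$. Moreover, $A_\epsilon$ is free of rank $2^{\epsilon_1+\cdots+\epsilon_m}$ over the polynomial ring in the entrances of $T$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{crossing}(2) to the crossings in order. When a crossing is reached, its exits $x_i,x_j$ occur in none of the earlier relations. The polynomial $\lambda$ is monic of degree $1$ in $x_i$. After $x_i$ is eliminated, $t=x_j-x_l$ and $-\alpha t=(x_j-x_k)(x_j-x_l)$ are monic of degrees $1$ and $2$ in $x_j$. This gives both the required injectivity and the ranks.
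\end{proof}

\section{Invariance}\label{invariance}

The moves of types I and II, together with the braid move $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ on three positive crossings, generate all oriented Reidemeister moves \cite[Theorem 1.2]{Polyak}. So Theorem \ref{graded-inv} follows from the next four propositions.

\subsection{Reidemeister Move I}

\begin{proposition}
If $T$ is an arc with one kink and $T'$ is a plain arc, then $C(T)\sim C(T')\odd$.
\end{proposition}

\begin{proof}
Mark the exit by $x_1$, the entrance by $x_2$ and the loop by $z$. Put $S=E/(x_1-x_2)$. Then $C(T')\sim S$ by Lemma \ref{exclusion}(1). By Remark \ref{left-right} we may take $(x_i,x_j,x_k,x_l)=(x_1,z,x_2,z)$. Proposition \ref{crossing}(3) applies with $\bar M=S[z]$ and $\alpha=x_1-z$. The differentials of its two complexes occur in the exact sequences
\begin{gather*}
0\to(S[z]/v)\{2\}\xrightarrow{\alpha}S[z]/\alpha v\longrightarrow S\to0,\\
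0\to S\{2n-2\}\xrightarrow{v}S[z]/\alpha v\xrightarrow{1}S[z]/v\to0.
\end{gather*}
By \eqref{leading} all these $S$-modules are free, so both sequences split. For either sign of the crossing, cancelling $S[z]/v$ leaves $S\odd$ in cohomological degree $0$.
\end{proof}

\subsection{Reidemeister Move II$_a$}

\begin{proposition}
If $T$ is $\sigma_1\sigma_1^{-1}$ or $\sigma_1^{-1}\sigma_1$, and $T'$ is the trivial braid on two strands, then $C(T)\sim C(T')$.
\end{proposition}

\begin{proof}
Mark the entrances by $x_1,x_2$, the exits by $y_1,y_2$, and the left interior edge by $z$. Both $A_{10}$ and $A_{01}$ equal $B=E/(x_1+x_2-y_1-y_2,\ x_1x_2-y_1y_2)$, and
\begin{equation}\label{bigon}
A_{11}=B[z]/\bigl((z-x_1)(z-x_2)\bigr)=B\oplus Bz.
\end{equation}
The element $\alpha$ of the negative crossing is $z-x_2$ or $z-y_2$, so also $A_{11}=B\oplus B\alpha$. Hence
\[
A(T)=\bigl[B\to\underline{A_{00}\oplus(B\oplus B\alpha)\{-2\}}\to B\{-2\}\bigr].
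\]
The component $B\to B\alpha\{-2\}$ of the first map is $\pm\alpha$, and the component $B\{-2\}\to B\{-2\}$ of the second is $\pm1$. Cancelling these in turn leaves $A_{00}$. Finally, $C(T')\sim A_{00}$ by Lemma \ref{exclusion}(1), applied to both arcs.
\end{proof}

\subsection{Reidemeister Move II$_b$}\label{move2b}

\begin{proposition}
Let $T'$ consist of two oppositely oriented arcs, and let $T$ be obtained by pushing either arc over the other. Then $C(T)\sim C(T')$.
\end{proposition}

\begin{proof}
Mark the two strands of $T$, in the order of their orientations, by $x_4,y,x_3$ and by $x_2,y',x_1$, so that the negative crossing is next to $x_1$ and $x_4$. By Remark \ref{left-right} we may take
\[
(x_i,x_j,x_k,x_l)=
\begin{cases}
(x_1,y,x_4,y')&\text{at the negative crossing},\\
(y',x_3,y,x_2)&\text{at the positive crossing}.
\end{cases}
\]
The quotient of $E[y,y']$ by the linear forms $\lambda$ of the two crossings is $S[z]$, where
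\[
S=E/(x_1+x_3-x_2-x_4),\qquad z=y-x_3.
\]
In this ring the two crossings have the same element $t=x_4-x_1=x_3-x_2$. Put $s=x_1-x_2=x_4-x_3$. We keep the letters $\alpha,v$ for the negative crossing, so that $\alpha=s-z$. For the positive crossing, the corresponding elements are $z$ and a polynomial $v'$.

The potential $w=t(\alpha v+zv')$ lies in the domain $S$, and $t\neq0$. Hence $c=\alpha v+zv'$ lies in $S$. Write $v=v_0-zg$ with $v_0\in S$ and $g\in S[z]$. Setting $z=0$ in $c$, and then solving for $v'$, we find
\begin{equation}\label{identities}
c=sv_0,\qquad v'=sg+v.
\end{equation}

Apply Proposition \ref{crossing}(1) to the positive crossing, and then Proposition \ref{crossing}(3) to the negative one. The result is
\begin{equation}\label{two-rows}
C(T)\sim\bigl[\underline{Y_{\alpha v}}\xrightarrow{1}Y_v\bigr]\odd\{1-n\},
\end{equation}
where, for $f\in\{\alpha v,v\}$ and $Q=S[z]/f$,
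\[
Y_f=\bigl[(v',zt)_Q\xrightarrow{\diag(1,z)}\underline{(zv',t)_Q}\bigr].
\]

We split $Y_f$ by dividing $f$ by $z$. We have $f=f_0-zq$, where
\[
(f_0,q,e)=(c,v',1)\ \text{ if }f=\alpha v,\qquad (f_0,q,e)=(v_0,g,s)\ \text{ if }f=v.
\]
In both cases the following relations hold in $Q$:
\begin{equation}\label{relations}
zv'=c,\qquad zq=f_0,\qquad v'=eq.
\end{equation}
By \eqref{leading}, $f$ has degree $m\in\{n,n-1\}$ in $z$, and its leading coefficient is a non-zero scalar. Let $L\subset Q$ be the $S$-span of $1,z,\dots,z^{m-2}$, which is $0$ if $m=1$. Then
\[
Q=zL\oplus S=L\oplus Sq.
\]
By \eqref{relations}, $Y_f$ is the direct sum of the two complexes of factorizations over $S$
\[
\bigl[zL\oplus L\theta\longrightarrow\underline{zL\oplus zL\theta}\bigr]
\qquad\text{and}\qquad
Z_f=\bigl[S\oplus Sq\theta\longrightarrow\underline{S\oplus S\theta}\bigr].
\]
The first is contractible, since its differential $\diag(1,z)$ is an isomorphism. The second is $\bigl[(e,tf_0)_S\to\underline{(c,t)_S}\bigr]$.

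The quotient map $Y_{\alpha v}\to Y_v$ sends $v'\theta$ to $sg\theta$, so it carries $Z_{\alpha v}$ into $Z_v$. The quotient of $[Y_{\alpha v}\to Y_v]$ by $[Z_{\alpha v}\to Z_v]$ is contractible, being the cone of a map of contractible complexes. By Lemma \ref{discard}(2), we may replace the bracket in \eqref{two-rows} by the total complex of the square
\[
\begin{CD}
(1,tc)_S @>>> (c,t)_S\\
@VVV @VV{\id}V\\
(s,tv_0)_S @>>> (c,t)_S,
\end{CD}
\]
whose lower left corner has cohomological degree $0$. Cancel the right column. Then discard the null factorization $(1,tc)_S$ by Lemma \ref{discard}(1). Using \eqref{flip}, we obtain
\[
C(T)\sim(s,tv_0)_S\odd\{1-n\}\cong(tv_0,s)_S.
\]

On the other hand, $C(T')$ is $M_0$ for $(x_i,x_j,x_k,x_l)=(x_3,x_1,x_4,x_2)$. By Proposition \ref{crossing}(1), it is equivalent to a factorization $(a,s)_S$ with potential $w$. Since $w=stv_0$ by \eqref{identities}, we have $a=tv_0$.
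\end{proof}

\subsection{Reidemeister Move III}

\begin{proposition}
$C(\sigma_1\sigma_2\sigma_1)\sim C(\sigma_2\sigma_1\sigma_2)$.
\end{proposition}

\begin{proof}
Mark the entrances by $x_1,x_2,x_3$ and the exits by $y_1,y_2,y_3$. We omit the shift $\{3n-3\}$ common to both sides. Then $A=A(\sigma_1\sigma_2\sigma_1)$ is a cube of $E$-algebras and quotient maps. So the submodules $A'_\epsilon=E\cdot1\subset A_\epsilon$ form a subcomplex $A'$. We first show that $A\sim A'$.

Let $z$ mark the edge joining the first crossing to the third. In each $A_\epsilon$ the other two interior marks equal $x_1+x_2-z$ and $y_1+y_2-z$, and $(z-x_1)(z-x_2)=0$. Hence $A_\epsilon=A'_\epsilon+Ez$. We have $z=x_1$ if $\epsilon_1=0$, and $z=y_1$ if $\epsilon_3=0$. So the rings
\[
B_\emptyset=A_{000},\quad B_1=A_{100}=A_{001},\quad B_2=A_{010},\quad B_{12}=A_{110},\quad B_{21}=A_{011}
\]
are quotients of $E$, and $A'_\epsilon=A_\epsilon$ for these six values of $\epsilon$. The subscript of $B$ lists the positions of the wide edges from bottom to top, and determines the quotient.

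Let $\alpha$ and $t$ belong to the middle crossing, so that $\alpha=x_1+x_2-y_3-z$. By the previous paragraph and \eqref{bigon},
\[
A_{111}=A'_{111}+E\alpha,\qquad A_{111}/t=A_{101}=B_1\oplus B_1\alpha.
\]
An element of $E$ that vanishes in $B_1$ is a multiple of $t$ in $A_{111}$, so it kills $\alpha$ there. Thus the quotient map $A_{111}\to A_{101}$ takes $E\alpha$ isomorphically onto $B_1\alpha$. It takes $A'_{111}$ into $B_1$, so
\begin{equation}\label{top}
A_{111}=A'_{111}\oplus B_1\alpha.
\end{equation}
Therefore $A'\subset A$ splits in each degree, with quotient $[B_1\alpha\xrightarrow{\cong}B_1\alpha]$. By Lemma \ref{discard}(2), $A\sim A'$.

Let $B_\ast$ be the quotient of $E$ in which each symmetric polynomial in $x_1,x_2,x_3$ equals the same polynomial in $y_1,y_2,y_3$. It is free of rank $6$ over $\kk[x_1,x_2,x_3]$. The relations at each crossing preserve symmetric polynomials, so $B_\ast$ maps onto $A'_{111}$. By \eqref{top} and Corollary \ref{braids}, $A'_{111}$ has rank $8-2=6$. The kernel is then torsion free of rank $0$, so $A'_{111}=B_\ast$.

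Let $1_\epsilon$ be the unit of $A_\epsilon$. The differential of $A'$ is given by
\begin{gather*}
1_{111}\mapsto1_{011}-1_{101}+1_{110},\qquad 1_{100},\,1_{010},\,1_{001}\mapsto1_{000},\\
1_{110}\mapsto1_{010}-1_{100},\qquad 1_{101}\mapsto1_{001}-1_{100},\qquad 1_{011}\mapsto1_{001}-1_{010}.
\end{gather*}
Cancelling the isomorphism $A'_{101}\to A'_{001}$ imposes $1_{101}=0$ and $1_{001}=1_{100}$. What remains is
\[
B_\ast\xrightarrow{\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)}
B_{12}\oplus B_{21}\xrightarrow{\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)}
B_1\oplus B_2\xrightarrow{\left(\begin{smallmatrix}1&1\end{smallmatrix}\right)}\underline{B_\emptyset}.
\]
With left and right exchanged, the same argument reduces $A(\sigma_2\sigma_1\sigma_2)$ to this complex with the subscripts $1$ and $2$ of $B$ exchanged. That is the same complex.
\end{proof}

This completes the proof of Theorem \ref{graded-inv}.

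\subsection{Invariance of the quantum filtration}

\begin{proof}[Proof of Theorem \ref{fil-inv}]
Take $\kk=\C[h]$ with $\deg h=1$, and
\[
P(x)=x^{n+1}+\sum_{i=0}^nc_ih^{2(n+1-i)}x^i.
\]
For a graded $\C[h]$-module $V=\bigoplus V_k$, let $\Phi V$ be the direct limit of the maps $h:V_k\to V_{k+1}$, and let $\fil^k\Phi V$ be the image of $V_k$. Then $\Phi$ is an additive functor to filtered vector spaces.

Setting $h=1$ maps the degree $k$ part of $C_P(D)$ isomorphically onto $\fil^kC_p(D)$. It respects both differentials, and turns multiplication by $h$ into the inclusion $\fil^k\subset\fil^{k+1}$. Hence
\[
K_P(D)_k=\frac{\ker d_{mf}\cap\fil^kC_p(D)}{d_{mf}\bigl(\fil^{k-n-1}C_p(D)\bigr)}.
\]
Passing to the limit gives $\Phi K_P(D)=K_p(D)$ as filtered chain complexes. Now forget the $\zed_2$-grading and apply $\Phi$ to Theorem \ref{graded-inv}. We get a homotopy equivalence between $K_p(D)$ and $K_p(D')$ in which both maps and both homotopies are filtered. It induces mutually inverse filtered maps between $H_p(D)$ and $H_p(D')$ that preserve the cohomological grading.

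For finite dimensionality, put at least two marks on every edge and circle. Every mark $x$ then occurs in a factor $(\pi(x,y),\pm(x-y))$ of $C_p(D)$. Both entries act as zero on $K_p(D)$, and hence so does $p'(x)=\pi(x,x)$. Thus $K_p(D)$ is a finitely generated module over the polynomial ring in the marks, killed by $p'(x)$ for each mark $x$. So $K_p(D)$ and $H_p(D)$ are finite dimensional.
\end{proof}

\subsection{Invariance of the spectral sequence}
To identify $E_1$ we need the parity theorem for graphs of \cite{KR1,Wu}. It too follows from Theorem \ref{graded-inv}. Let $i(D)\in\zed_2$ be the parity of the number of Seifert circles of $D$.

\begin{proposition}\label{parity}
For every $\kk$ and $P$, the complex $K_P(D)$ is concentrated in $\zed_2$-degree $i(D)$.
\end{proposition}

\begin{proof}
Let $K^\perp(D)$ be the part of $K_P(D)$ in $\zed_2$-degree $i(D)+1$. An oriented smoothing changes the number of components by one, so $i(D)+c(D)$ is the parity of the number of components. By Theorem \ref{graded-inv}, the homotopy type of $K^\perp(D)$ is therefore a link invariant.

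We prove that $K^\perp(D)=0$ by induction on $c(D)$. If $c(D)=0$, each circle contributes a factor $(P'(x),0)$, and Lemma \ref{exclusion}(2) gives the claim. In general, $K^\perp(D)$ is a direct sum over the choices of $M_0$ or $M_1$ at each crossing. A summand with $M_0$ at some crossing also occurs for the diagram smoothed at that crossing, so it vanishes by induction. Only the summand with $M_1$ everywhere remains. Up to quantum and cohomological shifts, it does not depend on the signs of the crossings. Choose the signs so that $D$ represents an unlink. Then $K^\perp(D)$ is contractible and has at most one non-zero term, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
The filtration of $K_p(D)$ is finite, so its spectral sequence converges to $H_p(D)$. The filtered homotopy equivalence in the proof of Theorem \ref{fil-inv} induces a homotopy equivalence on $E_0$, and hence an isomorphism on $E_k$ for every $k\geq1$.

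With $P$ as in that proof, consider the exact sequence
\[
0\to C_P(D)\{1\}\xrightarrow{h}C_P(D)\to C_{x^{n+1}}(D)\to0.
\]
Its connecting maps for $d_{mf}$ change the $\zed_2$-degree, so they vanish by Proposition \ref{parity}. Thus $h$ is injective on $K_P(D)$, and
\[
E_0=K_P(D)/hK_P(D)=K_{x^{n+1}}(D).
\]
Taking cohomology gives $E_1=H_n(D)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

\bibitem{Becker} H. Becker, \emph{Khovanov-Rozansky homology via Cohen-Macaulay approximations and Soergel bimodules}, arXiv:1105.0702.

\bibitem{ETW} M. Ehrig, D. Tubbenhauer and P. Wedrich, \emph{Functoriality of colored link homologies}, arXiv:1703.06691.

\bibitem{Gornik} B. Gornik, \emph{Note on Khovanov link cohomology}, arXiv:math/0402266.

\bibitem{Kh} M. Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. \textbf{18} (2007), 869--885.

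\bibitem{KR1} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. \textbf{199} (2008), 1--91.

\bibitem{KR2} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology II}, Geom. Topol. \textbf{12} (2008), 1387--1425.

\bibitem{KR3} M. Khovanov and L. Rozansky, \emph{Virtual crossings, convolutions and a categorification of the $SO(2N)$ Kauffman polynomial}, arXiv:math/0701333.

\bibitem{Krasner} D. Krasner, \emph{Equivariant $sl(n)$-link homology}, Algebr. Geom. Topol. \textbf{10} (2010), 1--32.

\bibitem{Lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

\bibitem{MSV} M. Mackaay, M. Sto\v{s}i\'c and P. Vaz, \emph{$sl(N)$ link homology using foams and the Kapustin-Li formula}, arXiv:0708.2228.

\bibitem{Polyak} M. Polyak, \emph{Minimal generating sets of Reidemeister moves}, Quantum Topol. \textbf{1} (2010), 399--411.

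\bibitem{Ras} J. Rasmussen, \emph{Some differentials on Khovanov-Rozansky homology}, Geom. Topol. \textbf{19} (2015), 3031--3104.

\bibitem{Rouquier} R. Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. \textbf{406} (2006), 137--167.

\bibitem{Webster} B. Webster, \emph{Khovanov-Rozansky homology via a canopolis formalism}, Algebr. Geom. Topol. \textbf{7} (2007), 673--699.

\bibitem{Wu} H. Wu, \emph{On the quantum filtration of the Khovanov-Rozansky cohomology}, Adv. Math. \textbf{221} (2009), 54--139; arXiv:math/0612406.

\bibitem{Wu2} H. Wu, \emph{Equivariant Khovanov-Rozansky homology and Lee-Gornik spectral sequence}, Quantum Topol. \textbf{6} (2015), 515--607.

\bibitem{Yonezawa} Y. Yonezawa, \emph{Matrix factorizations and double line in $\mathfrak{sl}_n$ quantum link invariant}, arXiv:math/0703779.

\end{thebibliography}

\end{document}
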